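\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\bfe}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Stability for Pauli's Equations\\
with Perfectly Matched Layers on Cubic Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives an elementary proof of the theorem of Halpern and Rauch
that perfectly matched layers for Pauli's equations are well posed on a box,
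with variable absorptions and absorbing conditions on the faces.
The problem without absorption is solved in $H^1$ by upwind differences.
On a box, the differences in distinct directions have nonnegative scalar
products, which bounds the gradient up to the edges and corners.
The absorptions are then restored by a Neumann series.
There is no smoothing of the domain, no Helmholtz problem, and no appeal to
elliptic regularity. The constants are explicit, the absorptions need only be
bounded and nonnegative, and the source may be supported anywhere in the box.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the stability theorem of Halpern and Rauch
\cite{HR} for B\'erenger's perfectly matched layers \cite{Berenger} applied to
Pauli's equations. The computation takes place in a three dimensional box.
Absorptions are switched on along its walls, and an absorbing condition is
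imposed on each face. There are two obstacles. The variable absorptions spoil
the energy identity, and the boundary has edges and corners.
The proof below deals with them one at a time.

The Pauli operator is $\partial_t+A(\partial)$, where
$A(\xi):=\sum_{j=1}^3A_j\xi_j$ and
\[
A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
A_3=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
For a real unit vector $\nu$, the matrix $A(\nu)$ has eigenvalues $\pm1$.
Its eigenspaces are written $\caE^\pm(\nu)$.

\begin{definition}
The box is $\Q:=\prod_{j=1}^3\,]-L_j/2,L_j/2[$, with outward unit normal $\nu$.
Its open faces in the planes $x_j=-L_j/2$ and $x_j=L_j/2$ are called $G_j$ and
$G_{j+3}$ respectively.
The {\bf absorptions} are three nonnegative functions $\sigma_j\in L^\infty(\Q)$.
Their size is measured by
\[
\kappa\ :=\ \Big(\sum_{j=1}^3\|\sigma_j\|_{L^\infty(\Q)}^2\Big)^{1/2}.
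\]
\end{definition}

Unknowns and sources take values in $\CC^2$. The norm and scalar product of
$L^2(\Q)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and
$\|\nabla u\|^2:=\sum_j\|\partial_ju\|^2$.

\begin{definition}
B\'erenger's {\bf split equations} on $\RR\times\Q$ are
\begin{equation}\label{eq:split}
(\partial_t+\sigma_j)U^j+A_j\partial_j\big(U^1+U^2+U^3\big)\ =\ f_j,
\qquad j=1,2,3.
\end{equation}
For $\Re\tau>0$ the {\bf stretched operator} is
\[
L(\tau,\widetilde\partial)\ :=\ \tau+\sum_{j=1}^3
\frac{\tau}{\tau+\sigma_j}\,A_j\partial_j .
\]
\end{definition}

To relate the two, take the Laplace transform of \eqref{eq:split}, multiply
equation $j$ by $\tau/(\tau+\sigma_j)$, and add. The result is
\begin{equation}\label{eq:link}
L(\tau,\widetilde\partial)\big(\widehat U^1+\widehat U^2+\widehat U^3\big)
\ =\ \sum_{j=1}^3\frac{\tau}{\tau+\sigma_j}\,\widehat f_j .
\end{equation}
The main theorem concerns this equation.

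\begin{theorem}\label{thm:main}
Let $M\ge4\kappa$ and let $F:\{\Re\tau>M\}\to L^2(\Q)$ be holomorphic.
For each $\tau$ with $\Re\tau>M$, exactly one $u=u(\tau)\in H^1(\Q)$ satisfies
\begin{equation}\label{eq:bvp}
L(\tau,\widetilde\partial)u=F(\tau)\quad\text{on }\Q,
\qquad
u\in\caE^+(\nu)\quad\text{on }G_k,\quad 1\le k\le6.
\end{equation}
The map $\tau\mapsto u(\tau)$ is holomorphic with values in $H^1(\Q)$, and
\begin{equation}\label{eq:main}
(\Re\tau)\,\|u\|+(\Re\tau)^{1/2}\,\|u\|_{L^2(\partial\Q)}
+\frac{\Re\tau}{|\tau|}\,\|\nabla u\|\ \le\ 8\,\|F(\tau)\| .
\end{equation}
\end{theorem}

Stability in the time domain is a consequence.

\begin{theorem}\label{thm:time}
Let $\lambda>\max\{1,4\kappa\}$ and let
$f_1,f_2,f_3\in e^{\lambda t}L^2(\RR\times\Q)$ be supported in $t\ge0$.
Then \eqref{eq:split} has exactly one solution
$(U^1,U^2,U^3)\in e^{\lambda t}L^2(\RR\times\Q)$ whose sum $u:=U^1+U^2+U^3$
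belongs to $\caE^+(\nu)$ on each $\RR\times G_k$.
This solution is supported in $t\ge0$. With an absolute constant $C$ and
$N:=\sum_j\|e^{-\lambda t}f_j\|_{L^2(\RR\times\Q)}$,
\begin{align}
\lambda\,\|e^{-\lambda t}u\|_{L^2(\RR\times\Q)}
+\lambda^{1/2}\,\|e^{-\lambda t}u\|_{L^2(\RR\times\partial\Q)}
\ &\le\ CN,\label{eq:time1}\\
\lambda\,\|e^{-\lambda t}U^j\|_{L^2(\RR\times\Q)}
+\|e^{-\lambda t}\partial_tU^j\|_{L^2(\RR;H^{-1}(\Q))}
\ &\le\ CN.\label{eq:time2}
\end{align}
\end{theorem}

\begin{remark}\rm
{\bf i.} These statements contain the two theorems of the introduction of
\cite{HR}. There $\sigma_j$ is a smooth function of $x_j$ alone, the sources are
supported in $\ell\overline\Q$ with $\ell<1$, and $\lambda U^j$ is estimated
with values in $H^{-1}(\Q)$. For the splitting $f_j=f/3$ of a source $f$ one has
$N=\|e^{-\lambda t}f\|_{L^2(\RR\times\Q)}$.

{\bf ii.} The traces in Theorem \ref{thm:time} exist for every solution of
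\eqref{eq:split} in $e^{\lambda t}L^2$. See Section \ref{sec:time}.

{\bf iii.} As in \cite{HR}, exponential growth in time is not excluded.
\end{remark}

The proof in \cite{HR} rounds the edges of $\Q$ and passes to a Helmholtz
system. That system needs a second boundary condition, which involves the
analytically continued mean curvature of the stretched boundary. It is solved
using the theory of elliptic boundary value problems and estimates uniform in
the rounding. One then returns to the first order system and removes the
rounding. Uniqueness in the time domain rests on the corner theorem of
\cite{HRcorner}. Rounded domains and Helmholtz systems are also the basis of
the later work \cite{HRmaxwell} on Maxwell's equations.

The present proof rests on two observations. The first is that
$L(\tau,\widetilde\partial)$ differs from $\tau+A(\partial)$ by a first order
operator with coefficients $O(1/|\tau|)$. When $\kappa=0$, the gradient bound in
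\eqref{eq:main} loses the factor $|\tau|/\Re\tau$. The product of the two is
$O(1/\Re\tau)$, so a Neumann series reduces the theorem to the case $\kappa=0$.
This is a resolvent version of an idea of Halpern, Petit-Bergez and Rauch
\cite{HPR}. They showed that on $\RR^d$ the split system loses no derivatives
when the generator is elliptic, so that bounded absorptions are harmless.

The second observation treats $\kappa=0$. Replace $A(\partial)$ by upwind
differences \cite{CIR}, with the value zero outside $\Q$. Existence proofs by
differences are classical for symmetric systems \cite{Friedrichs}. Here the
difference operator is the Wilson--Dirac operator of lattice field theory.
The algebra that computes its square for commuting unitary shifts is well
known, see Neuberger \cite{Neuberger}. It gives uniform elliptic estimates on
tori \cite[Theorem 4.7]{Aoki}. It is also known in that subject that truncation
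at a wall selects a projected boundary condition \cite{Sint}.
The point used here is that the algebra survives truncation to a box,
although the shifts are no longer unitary. Controlling a sum of accretive
operators by the sign of the cross terms is in the spirit of \cite{BCP}.

The case $\kappa=0$ could also be deduced from Pankrashkin's results
\cite{Pankrashkin} on the Dirac operator with MIT bag condition in convex
domains (Remark \ref{rem:MIT}). His proof covers far more domains. It goes
through smooth approximating domains, the theory of the smooth case, and a mean
curvature identity.

None of the results just mentioned is used below. Theorem \ref{thm:main} needs
only Green's formula in $H^1(\Q)$, the Lax--Milgram lemma, and weak compactness
in $L^2$. Theorem \ref{thm:time} needs in addition the Paley--Wiener theorem.

Section \ref{sec:pauli} introduces the upwind operators and proves the key
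inequality, Lemma \ref{lem:key}. Section \ref{sec:free} solves the problem
without absorption. Section \ref{sec:proofs} derives the two theorems.

\section{The Pauli system and its upwind approximation}\label{sec:pauli}

\subsection{The energy estimate}

The only properties of the matrices that are needed are
\begin{equation}\label{eq:clifford}
A_j^*=A_j,\qquad A_j^2=I,\qquad A_iA_j+A_jA_i=0\quad\text{for }i\ne j.
\end{equation}
The matrices $\pi_j^\pm:=(I\pm A_j)/2$ are complementary orthogonal projections,
and $A_j=\pi_j^+-\pi_j^-$. Since $A(\nu)=-A_j$ on $G_j$ and $A(\nu)=A_j$ on
$G_{j+3}$, the condition $u\in\caE^+(\nu)$ reads
\begin{equation}\label{eq:bc}
\pi_j^+u=0\quad\text{on }G_j,\qquad
\pi_j^-u=0\quad\text{on }G_{j+3},\qquad j=1,2,3.
\end{equation}

\begin{definition}
$\caV$ is the closed subspace of $H^1(\Q)$ defined by \eqref{eq:bc}.
\end{definition}

With $\langle\cdot,\cdot\rangle$ the scalar product of $\CC^2$, Green's formula
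for $u,\phi\in H^1(\Q)$ is
\begin{equation}\label{eq:green}
(A_j\partial_ju,\phi)+(u,A_j\partial_j\phi)
=\int_{G_{j+3}}\langle A_ju,\phi\rangle\,d\Sigma
-\int_{G_j}\langle A_ju,\phi\rangle\,d\Sigma .
\end{equation}

\begin{lemma}\label{lem:energy}
If $\Re\tau>0$, $u\in\caV$, and $g:=(\tau+A(\partial))u$, then
\[
(\Re\tau)^2\,\|u\|^2+(\Re\tau)\,\|u\|^2_{L^2(\partial\Q)}\ \le\ \|g\|^2 .
\]
\end{lemma}

\noindent{\bf Proof.}
Take $\phi=u$ in \eqref{eq:green} and sum over $j$. Since $A(\nu)u=u$ on the
faces, $2\Re(A(\partial)u,u)=\|u\|^2_{L^2(\partial\Q)}$. Hence
\[
(\Re\tau)\|u\|^2+\frac12\,\|u\|^2_{L^2(\partial\Q)}
\ =\ \Re(g,u)\ \le\ \frac{\|g\|^2}{2\Re\tau}+\frac{\Re\tau}{2}\,\|u\|^2 .
\]
Absorb the last term and multiply by $2\Re\tau$.
\qed

\subsection{Upwind differences on $\Q$}

\begin{definition}
Let $h>0$ and let $\bfe_1,\bfe_2,\bfe_3$ be the standard basis of $\RR^3$.
Extend $u\in L^2(\Q)$ by zero outside $\Q$. The {\bf truncated shift} $S_j$
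on $L^2(\Q)$ and its adjoint are
\[
(S_ju)(x):=u(x-h\bfe_j),\qquad (S_j^*u)(x)=u(x+h\bfe_j),\qquad x\in\Q.
\]
The {\bf upwind operators} are the bounded operators on $L^2(\Q)$,
\begin{equation}\label{eq:upwind}
D_j^h\ :=\ \pi_j^+\,\frac{I-S_j}{h}+\pi_j^-\,\frac{I-S_j^*}{h},
\qquad D^h:=D_1^h+D_2^h+D_3^h .
\end{equation}
\end{definition}

The shifts have norm at most one and commute with constant matrices. In addition,
\begin{equation}\label{eq:commute}
\text{for $i\ne j$, both $S_i$ and $S_i^*$ commute with both $S_j$ and $S_j^*$.}
\end{equation}
Indeed, $\Q$ is a product of intervals. So if $x$ and
$y=x\pm h\bfe_i\pm h\bfe_j$ belong to $\Q$, then so do the intermediate points
$x\pm h\bfe_i$ and $x\pm h\bfe_j$ with the same signs. In either order, the
product of the two shifts applied to $u$ therefore has at $x$ the value $u(y)$
if $y\in\Q$, and zero otherwise.

\begin{lemma}\label{lem:key}
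{\bf (Discrete elliptic estimate)} For all $h>0$ and $u\in L^2(\Q)$,
\[
\Re(D^hu,u)\ \ge\ 0,\qquad\text{and}\qquad
\sum_{j=1}^3\|D_j^hu\|^2\ \le\ \|D^hu\|^2 .
\]
\end{lemma}

\noindent{\bf Proof.}
Inserting $\pi_j^\pm=(I\pm A_j)/2$ in \eqref{eq:upwind} yields
\[
D_j^h=P_j+A_jK_j,\qquad
P_j:=\frac{2I-S_j-S_j^*}{2h},\qquad K_j:=\frac{S_j^*-S_j}{2h}.
\]
The operator $P_j$ is selfadjoint, and nonnegative because $\|S_j\|\le1$.
The operator $A_jK_j$ is skew adjoint. This proves the first inequality.

For $i\ne j$, use \eqref{eq:commute} to compute
\begin{align*}
(D_i^h)^*D_j^h&=P_iP_j+A_jP_iK_j-A_iP_jK_i-A_iA_jK_iK_j,\\
(D_j^h)^*D_i^h&=P_iP_j+A_iP_jK_i-A_jP_iK_j-A_jA_iK_iK_j.
\end{align*}
Add. The middle terms cancel, and the last terms cancel by \eqref{eq:clifford}.
The sum is $2P_iP_j$. Therefore
\[
\|D^hu\|^2\ =\ \sum_j\|D_j^hu\|^2+2\sum_{i<j}(P_iP_ju,u).
\]
Since $P_i$ and $P_j$ are commuting nonnegative operators, $P_iP_j\ge0$.
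\qed

The next lemma shows how the extension by zero encodes the boundary condition.

\begin{lemma}\label{lem:consistent}
{\bf (Consistency)} Fix $j$. Suppose that $\phi\in C^1(\overline\Q)$ satisfies
\begin{equation}\label{eq:adjbc}
\pi_j^-\phi=0\quad\text{on }G_j,\qquad \pi_j^+\phi=0\quad\text{on }G_{j+3}.
\end{equation}
Then $(D_j^h)^*\phi\to-A_j\partial_j\phi$ in $L^2(\Q)$ as $h\to0$.
\end{lemma}

\noindent{\bf Proof.}
With $\phi$ extended by zero and $x\in\Q$,
\[
(D_j^h)^*\phi(x)=\frac{\pi_j^+\phi(x)-\pi_j^+\phi(x+h\bfe_j)}{h}
+\frac{\pi_j^-\phi(x)-\pi_j^-\phi(x-h\bfe_j)}{h}.
\]
This converges pointwise to
$(-\pi_j^++\pi_j^-)\partial_j\phi=-A_j\partial_j\phi$.
The segment from $x$ to $x+h\bfe_j$ can leave $\Q$ only through $G_{j+3}$, where
$\pi_j^+\phi$ vanishes. So the first quotient is bounded by
$\sup_\Q|\partial_j\phi|$. The second has the same bound, since $\pi_j^-\phi$
vanishes on $G_j$. Apply dominated convergence.
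\qed

\section{Analysis of the unstretched BVP}\label{sec:free}

\begin{theorem}\label{thm:free}
For $\Re\tau>0$, the map $\tau+A(\partial):\caV\to L^2(\Q)$ is bijective.
Its inverse $R(\tau)$ satisfies
\begin{equation}\label{eq:grad}
\|\nabla R(\tau)g\|\ \le\ \frac{2|\tau|}{\Re\tau}\,\|g\| .
\end{equation}
\end{theorem}

\noindent{\bf Proof.}
Lemma \ref{lem:energy} gives injectivity. Given $g\in L^2(\Q)$, it remains to
construct a solution in $\caV$ that obeys the bound \eqref{eq:grad}.

\medskip\noindent{\bf Step 1. Approximate solutions.}
By Lemma \ref{lem:key}, the bounded operator $\tau+D^h$ satisfies
$\Re((\tau+D^h)w,w)\ge(\Re\tau)\|w\|^2$. The Lax--Milgram lemma provides
$u^h\in L^2(\Q)$ with
\[
(\tau+D^h)u^h=g,\qquad \|u^h\|\le\|g\|/\Re\tau .
\]
The second inequality of Lemma \ref{lem:key} then yields
\begin{equation}\label{eq:uniform}
\Big(\sum_j\|D_j^hu^h\|^2\Big)^{1/2}\ \le\ \|g-\tau u^h\|
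\ \le\ \frac{2|\tau|}{\Re\tau}\,\|g\| .
\end{equation}

\noindent{\bf Step 2. The limit $h\to0$.}
Along a sequence $h\to0$ one has $u^h\rightharpoonup u$ and
$D_j^hu^h\rightharpoonup w_j$ weakly in $L^2(\Q)$, for $j=1,2,3$.
Then $\tau u+\sum_jw_j=g$. For $\phi$ as in Lemma \ref{lem:consistent},
\begin{equation}\label{eq:weak}
(w_j,\phi)\ =\ \lim\,\big(u^h,(D_j^h)^*\phi\big)\ =\ -(u,A_j\partial_j\phi).
\end{equation}
Taking $\phi\in C_0^\infty(\Q)$ shows that $A_j\partial_ju=w_j$. Since $A_j$ is
unitary, $u\in H^1(\Q)$ and $\|\partial_ju\|=\|w_j\|$.
Thus $(\tau+A(\partial))u=g$. The bound \eqref{eq:grad} follows from
\eqref{eq:uniform} by weak lower semicontinuity of the norm.

\medskip\noindent{\bf Step 3. The boundary condition.}
By \eqref{eq:weak}, the right hand side of \eqref{eq:green} vanishes whenever
$\phi\in C^1(\overline\Q)$ satisfies \eqref{eq:adjbc}. Let $\psi$ be any smooth
$\CC^2$ valued function of the two variables other than $x_j$. Both
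\[
\phi=(L_j/2-x_j)\,\pi_j^+\psi\qquad\text{and}\qquad
\phi=(L_j/2+x_j)\,\pi_j^-\psi
\]
satisfy \eqref{eq:adjbc}. Since $\pi_j^\pm A_j=\pm\pi_j^\pm$, these choices give
respectively
\[
\int_{G_j}\langle\pi_j^+u,\psi\rangle\,d\Sigma=0
\qquad\text{and}\qquad
\int_{G_{j+3}}\langle\pi_j^-u,\psi\rangle\,d\Sigma=0 .
\]
As $\psi$ is arbitrary, \eqref{eq:bc} holds, so $u\in\caV$.
\qed

\begin{remark}\label{rem:MIT}\rm
Define $\caV'$ like $\caV$, with $\caE^-(\nu)$ in place of $\caE^+(\nu)$.
In a suitable representation of the Dirac matrices, the massless MIT bag
operator on $\Q$ is $(u,u')\mapsto(-A(\partial)u',A(\partial)u)$ with domain
$\caV\times\caV'$. This is the link between Theorem \ref{thm:free} and the
selfadjointness theorem of \cite{Pankrashkin}.
\end{remark}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{The stretched equation, proof of Theorem \ref{thm:main}}

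{\bf Existence and uniqueness.} Let $\Re\tau>M\ge4\kappa$. Write
\[
L(\tau,\widetilde\partial)=\tau+A(\partial)-B(\tau),\qquad
B(\tau):=\sum_{j=1}^3\frac{\sigma_j}{\tau+\sigma_j}\,A_j\partial_j .
\]
Since $\sigma_j\ge0$ and $\Re\tau>0$, one has $|\tau+\sigma_j|\ge|\tau|$.
The Cauchy--Schwarz inequality and \eqref{eq:grad} give, for all $g\in L^2(\Q)$,
\[
\|B(\tau)R(\tau)g\|\ \le\ \frac{\kappa}{|\tau|}\,\|\nabla R(\tau)g\|
\ \le\ \frac{2\kappa}{\Re\tau}\,\|g\|\ \le\ \frac12\,\|g\| .
\]
Therefore $I-B(\tau)R(\tau)$ is invertible on $L^2(\Q)$, with inverse of norm at
most $2$. On $\caV$,
\[
L(\tau,\widetilde\partial)=\big(I-B(\tau)R(\tau)\big)\big(\tau+A(\partial)\big).
\]
So $L(\tau,\widetilde\partial):\caV\to L^2(\Q)$ is an isomorphism. The unique
solution of \eqref{eq:bvp} in $H^1(\Q)$ is
\[
u=R(\tau)g,\qquad g:=\big(I-B(\tau)R(\tau)\big)^{-1}F(\tau).
\]

\noindent{\bf Estimate.} By Lemma \ref{lem:energy} and \eqref{eq:grad}, the three
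terms on the left of \eqref{eq:main} are at most $\|g\|$, $\|g\|$, and $2\|g\|$.
Since $\|g\|\le2\|F(\tau)\|$, this proves \eqref{eq:main}.

\medskip\noindent{\bf Holomorphy.} The maps $\tau\mapsto\tau/(\tau+\sigma_j)$ are
holomorphic from $\{\Re\tau>0\}$ to $L^\infty(\Q)$. Hence
$L(\tau,\widetilde\partial)$, for $\Re\tau>M$, is a holomorphic family of
isomorphisms between the fixed spaces $\caV$ and $L^2(\Q)$. Its inverse is then
holomorphic, and so is $u(\tau)=L(\tau,\widetilde\partial)^{-1}F(\tau)$.
\qed

\subsection{The split equations, proof of Theorem \ref{thm:time}}\label{sec:time}

The Laplace transform is $\widehat w(\tau):=\int e^{-\tau t}w(t)\,dt$. On the
line $\Re\tau=\mu$ it is the Fourier transform of $e^{-\mu t}w$. The following
classical result is used, see \cite[Section 1.8]{ABHN}.

\begin{theorem}\label{thm:PW}
{\bf (Paley--Wiener)} Let $H$ be a Hilbert space. The Laplace transform maps the
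set of $w\in e^{\lambda t}L^2(\RR;H)$ supported in $t\ge0$ bijectively onto the
set of holomorphic $W:\{\Re\tau>\lambda\}\to H$ for which
\[
\sup_{\mu>\lambda}\ \frac1{2\pi}\int_\RR\|W(\mu+i\eta)\|_H^2\,d\eta\ <\ \infty .
\]
For $W=\widehat w$, the supremum equals $\|e^{-\lambda t}w\|^2_{L^2(\RR;H)}$.
\end{theorem}

\noindent{\bf Traces.} Suppose that $U^1,U^2,U^3\in e^{\lambda t}L^2(\RR\times\Q)$
satisfy \eqref{eq:split} in the sense of distributions, and let $u:=\sum_jU^j$.
Then
\[
\partial_ju=A_j\big(f_j-(\partial_t+\sigma_j)U^j\big),\qquad j=1,2,3,
\]
so $e^{-\lambda t}u\in H^{-1}(\RR;H^1(\Q))$. Thus $u$ is a distribution in $t$
with values in $H^1(\Q)$, and it has a trace on $\RR\times\partial\Q$. The trace
commutes with the Fourier transform in $t$. The boundary condition therefore says
that $\widehat u(\tau)\in\caV$ for almost every $\tau$ with $\Re\tau=\lambda$.

\medskip\noindent{\bf Uniqueness.} Suppose that the $f_j$ vanish. For almost every
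$\tau$ with $\Re\tau=\lambda$, one has $\widehat u(\tau)\in\caV$ and, by
\eqref{eq:link}, $L(\tau,\widetilde\partial)\widehat u(\tau)=0$.
Theorem \ref{thm:main} implies $\widehat u(\tau)=0$. The transform of
\eqref{eq:split} reduces to $(\tau+\sigma_j)\widehat U^j=0$, so $U^j=0$.

\medskip\noindent{\bf Existence.} For $\Re\tau>\lambda$ set
\[
F(\tau):=\sum_j\frac{\tau}{\tau+\sigma_j}\,\widehat f_j(\tau),\qquad
n(\tau):=\sum_j\|\widehat f_j(\tau)\| .
\]
Then $F$ is holomorphic and $\|F\|\le n$. Let $v(\tau)\in\caV$ be the solution
given by Theorem \ref{thm:main} with $M=\lambda$. Define holomorphic functions
$W^j$ with values in $L^2(\Q)$ by
\begin{equation}\label{eq:W}
(\tau+\sigma_j)W^j+A_j\partial_jv=\widehat f_j .
\end{equation}
Multiply by $\tau/(\tau+\sigma_j)$, sum, and compare with
$L(\tau,\widetilde\partial)v=F$. This gives $\sum_jW^j=v$.

Estimate \eqref{eq:main} and equation \eqref{eq:W} imply
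\begin{align*}
\lambda\|v\|+\lambda^{1/2}\|v\|_{L^2(\partial\Q)}\ &\le\ 8n,\\
\lambda\|W^j\|\ \le\ \frac{\Re\tau}{|\tau|}
\big(\|\widehat f_j\|+\|\nabla v\|\big)\ &\le\ 9n,\\
\|\tau W^j\|_{H^{-1}(\Q)}\ \le\ \|\widehat f_j\|+\kappa\|W^j\|+\|v\|\ &\le\ 12n.
\end{align*}
The last line uses $\|\partial_jv\|_{H^{-1}(\Q)}\le\|v\|$ and
$\lambda>\max\{1,4\kappa\}$. Theorem \ref{thm:PW} applied to the $f_j$ shows that
$\int n(\mu+i\eta)^2\,d\eta\le2\pi N^2$ for all $\mu>\lambda$.

By the same theorem, $W^j$ is the Laplace transform of a function
$U^j\in e^{\lambda t}L^2(\RR\times\Q)$ supported in $t\ge0$. Inverting the
Fourier transform on any line $\Re\tau=\mu>\lambda$ turns \eqref{eq:W} into
\eqref{eq:split}, and $v\in\caV$ into the boundary condition for $u=\sum_jU^j$.
It also identifies $\tau W^j$ and $v|_{\partial\Q}$ as the transforms of
$\partial_tU^j$ and of the trace of $u$. The three bounds above and
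Theorem \ref{thm:PW}, with $H$ equal to $L^2(\Q)$, $L^2(\partial\Q)$, and
$H^{-1}(\Q)$, now yield \eqref{eq:time1} and \eqref{eq:time2}.
\qed

\begin{remark}\rm
The proofs apply unchanged to any matrices satisfying \eqref{eq:clifford}, on a
box of any dimension. This includes the massless Dirac system. They do not apply
to Maxwell's equations, for which the $A_j$ are singular.
\end{remark}

\end{document}
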